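\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\title{\bf Integrable quadratic quantum cosmologies with an arbitrary barotropic fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We find all Friedmann-Robertson-Walker models of $f(R)=\beta R^2+\kappa R$ gravity,
$\beta\neq0$, whose Wheeler-DeWitt equation has a nontrivial symmetry operator with
coefficients polynomial in $R$. The order of the operator, the spatial curvature and the
energy density $\rho(a)$ are arbitrary. For $\kappa\neq0$ there is no such model. For
$\kappa=0$ the flat models are the solutions of one third order linear equation for $\rho$,
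built from a quartic polynomial in $a^3$, and the curved models are the mixtures of stiff
matter, radiation and a string gas. In particular, with a single Schutz fluid of pressure
$\alpha\rho$, the Hamiltonian of the flat $R^2$ model commutes with an independent
differential operator for exactly nine values of $\alpha$. We give exact wavefunctions for
all nine, using a quantum duality $\alpha\to\frac23-\alpha$.

\vspace{3mm}\noindent PACS numbers: 98.80.Qc, 04.50.Kd, 02.30.Ik
\end{abstract}

\section{Introduction}

Terms quadratic in the curvature arise in the renormalization of gravity \cite{Stelle} and
can drive inflation \cite{Star}. They also add a degree of freedom to the
Friedmann-Robertson-Walker (FRW) model. The Wheeler-DeWitt equation is then a partial
differential equation even for the simplest matter, and the usual methods of exact solution
need a conserved quantity besides the Hamiltonian.

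Vakili \cite{V} coupled $f(R)$ cosmology to a fluid of pressure $\alpha\rho$ in Schutz'
representation \cite{Schutz}. The fluid supplies a clock, and the constraint becomes a
Schr\"odinger-Wheeler-DeWitt (SWD) equation. For $f=R^2$ he separated it for $\alpha=1$ and
$\alpha=\frac13$. He solved the flat stiff model exactly and the flat radiation model
approximately. A recent extension to $f(R,T)$ gravity again takes the stiff fluid to solve
its $f(R)$ limit \cite{HHJ}, and the flat $R^2$ model with radiation has been integrated
classically in \cite{IV}. Further solvable $f(R)$ and Brans-Dicke models have been selected
by asking for point symmetries or quadratic integrals \cite{Sym}. Those methods fix a linear
equation of state and bound the order of the conserved quantity, so they cannot decide
whether other integrable models exist.

More is known about the classical flat $R^2$ model with one linear fluid. In the variables of
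\cite{RR} it is an Emden-Fowler equation $y''\propto\xi^{-\alpha-1/3}y^{-5/3}$, and the nine
exponents found below are listed as solvable in \cite{PZ}. It is also a Hamiltonian system
with a monomial potential. Integrals of such systems are given in \cite{MPT}, and their
integrability is classified in \cite{CMP} through Darboux polynomials of a planar quadratic
system. We claim no novelty for the classical solvability of these nine cases, and we borrow
the idea of \cite{CMP} in Lemma \ref{darboux}.

In this paper we solve the classification problem for the quantum theory, with every
quadratic $f(R)$, every spatial curvature and an arbitrary function $\rho(a)$, and with no
bound on the order. The result is the theorem of section 3, whose proof is completed in
section 4. In section 5 we specialize it to Schutz' fluid and construct the wavefunctions.

\section{Phase space of the quadratic model}

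We use units $\hbar=16\pi G=1$, scale factor $a$ and curvature index $k=0,\pm1$. Let
\begin{equation}
f(R)=\beta R^2+\kappa R,\qquad \beta\neq0,\qquad \phi=f'(R).
\end{equation}
The Hamiltonian constraint is \cite{V}
\begin{equation}\label{H}
-\frac{P_aP_\phi}{6a^2}+\frac{\phi P_\phi^2}{6a^3}-6ka\phi
+\frac{a^3(\phi-\kappa)^2}{4\beta}+a^3\rho=0 .
\end{equation}
Barotropic matter enters only through its density as a function of $a$. A Schutz fluid
contributes $P_Ta^{-3(1+\alpha)}$, where $P_T$ is the conserved momentum of the clock $T$.
We allow
\begin{equation}\label{rho}
\rho=P_T\,a^{-3(1+\alpha)}+\rho_1(a),
\end{equation}
where $\rho_1$ is any smooth function on an open interval of $a>0$. A cosmological constant
is a constant term in $\rho_1$.

\section{Quantization and symmetry operators}

We adopt the factor ordering used for the solutions in \cite{V} (there $A=0$). The kinetic
part of (\ref{H}) becomes
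$\frac16a^{-2}\partial_a\partial_\phi-\frac13a^{-3}\partial_\phi
-\frac16a^{-3}\phi\,\partial_\phi^2$. Put
\[
\lambda=(2\beta)^{1/3},\qquad K=-12k\lambda^2,\qquad w=a\phi/\lambda,\qquad
\Psi=\exp({\rm i}ET)\,a\,\psi(a,w),
\]
with the real cube root. Then $P_T=E$, and the SWD equation is $\cM\psi=0$, where
\begin{equation}\label{M}
\cM=\tfrac13\partial_a\partial_w+a^2(w-\kappa a/\lambda)^2+Kaw+2\lambda a^4\rho .
\end{equation}
In the variables $\xi=a^3$ and $v=w-\kappa a/\lambda+K/(2a)=\lambda^2a(R-6k/a^2)$, and with
the notation $p=\partial_v$, the operator $\cL=a^{-2}\cM$ is
\begin{gather}
\cL=p\,\partial_\xi+v^2+c(\xi)p^2+g(\xi),\label{L}\\
c=-\frac{\kappa}{3\lambda}\xi^{-2/3}-\frac K6\xi^{-4/3},\qquad
g=2\lambda\xi^{2/3}\rho+\frac{K\kappa}{\lambda}-\frac{K^2}{4}\xi^{-2/3}.\label{cg}
\end{gather}

Let $\cD$ be the algebra of differential operators whose coefficients are complex valued,
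smooth in $\xi$ and polynomial in $v$. We call $J\in\cD$ a \emph{symmetry} if
$\cL J\in\cD\cL$. It then maps solutions to solutions. It is \emph{trivial} if
$J\in\mathbb C+\cD\cL$. We show in section 5 that polynomial dependence on $v$ is automatic
for operators commuting with the SWD Hamiltonian.

\begin{theorem}
The operator $\cL$ has a nontrivial symmetry if and only if $\kappa=0$ and one of the
following holds.
\begin{itemize}
\item[(i)] $k=0$, and for some polynomial $\Phi(\xi)\not\equiv0$ of degree at most four the
function $g=2\lambda\xi^{2/3}\rho$ satisfies
\begin{equation}\label{B4}
\cB^4_\Phi g:=\Phi g'''+\tfrac52\Phi'g''+\tfrac{35}{18}\Phi''g'+\tfrac{35}{81}\Phi'''g=0 .
\end{equation}
\item[(ii)] $k=\pm1$, and $\rho$ is a linear combination of $a^{-2}$, $a^{-4}$ and $a^{-6}$.
\end{itemize}
The symmetry can be chosen of order at most six in case (i) and of order two in case (ii).
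\end{theorem}

The rest of this section constructs the symmetries.

\subsection{Inversion of the volume}

Fix $e\le0$, put $s=\xi-e$, and define
\begin{equation}\label{inv}
\tilde\xi=\frac1s,\quad \tilde p=-s^{-2/3}p,\quad
\tilde v=-s^{2/3}\Big(v+\frac{p^2}{3s}\Big),\quad
\tilde\partial=-s^2\partial_\xi+\frac23s\,vp+\frac19p^3 .
\end{equation}
This is the Appell transformation of the free Schr\"odinger equation \cite{Nied}, adapted to
(\ref{L}). From $[p,v]=1$ one finds $[\tilde\partial,\tilde\xi]=[\tilde p,\tilde v]=1$, and
the other commutators vanish. Thus (\ref{inv}) is a change of generators of $\cD$. Since
$vp^2+p^2v=2pvp$,
\begin{equation}\label{cov}
s^{4/3}\cL=\tilde p\,\tilde\partial+\tilde v^2+\tilde c\,\tilde p^2+\tilde g,\qquad
\tilde c=s^{8/3}c,\qquad \tilde g=s^{4/3}g .
\end{equation}
For $e=0$ and $\kappa=0$ the function $c$ keeps its form. A linear fluid contributes
$2\lambda E\xi^{-\alpha-1/3}$ to $g$, so it is mapped to the fluid with index
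$\frac23-\alpha$ and the same $E$.

\subsection{Flat models}

Let $c=0$. Then $[\cL,\partial_\xi]=-g'$, $[\cL,v]=\partial_\xi$ and $[\cL,p]=-2v$, so
\begin{gather*}
[\cL,\partial_\xi^2]=-2g'\partial_\xi-g'',\qquad
[\cL,2g'v]=2g''pv+2g'\partial_\xi,\\
[\cL,\tfrac12g''p^2]=\tfrac12g'''p^3-g''(2pv-1).
\end{gather*}
Hence $\partial_\xi^2+2g'v+\frac12g''p^2$ has commutator $\frac12g'''p^3$ with $\cL$. Let
$J_e$ be the same expression in the generators (\ref{inv}), with $\tilde g$ in place of $g$.
By (\ref{cov}) and the identity $(s^2\partial_s)^3=s^4\partial_s^3s^2$,
\[
\cL J_e\equiv\tfrac12s^{2/3}(s^{10/3}g)'''\,p^3
=\tfrac12\big(\cB^4_{s^4}g\big)p^3\pmod{\cD\cL}.
\]
Every polynomial of degree at most four can be written as $\Phi=\sum b_e(\xi-e)^4$ with five
values $e<0$. If (\ref{B4}) holds, $J=\sum b_eJ_e$ is therefore a symmetry, of order at most
six. Its leading term in $\partial_\xi$ is $\Phi\,\partial_\xi^2$. The leading coefficient of
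an element of $\cD\cL$ has a right factor $p$, so $J$ is nontrivial.

\subsection{Curved models}

Let $\kappa=0$ and $2\lambda a^4\rho=g_+a^2+g_0+g_-a^{-2}$. With the dilation
$C=a\partial_a-w\partial_w=3\xi\partial_\xi-vp$ we have
\begin{gather*}
[\cM,C^2]=-4g_+a^2(C+1)+4g_-a^{-2}(C-1),\\
[\cM,\partial_w^2+3a^3w+3Ka^2]=a^2(C+1),\qquad [\cM,w/a]=\tfrac13a^{-2}(C-1).
\end{gather*}
So $\cM$ commutes with
\begin{equation}\label{Jk}
J=C^2+4g_+(\partial_w^2+3a^3w+3Ka^2)-12g_-\,w/a .
\end{equation}
Its leading term in $\partial_\xi$ is $9\xi^2\partial_\xi^2$, so it is nontrivial as before.

\section{Completeness of the list}

Assume that $J$ is a nontrivial symmetry. We show that its leading part is described by a
polynomial $\Phi$ of degree at most $m$, for some even $m$. The next terms exclude
$\kappa\ne0$ and impose a linear equation of order $m-1$ on $g$. The singular points of that
equation then reduce it to (\ref{B4}).

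\subsection{The determining equations}

Represent $v$ by $-\partial_p$ and adjoin $p^{-1}$ to $\cD$. Then
$p^{-1}\cL=\partial_\xi+h$ with $h=p^{-1}v^2+cp+gp^{-1}$. Division gives $J=I+A\cL$, where
$I$ does not contain $\partial_\xi$, and the symmetry condition becomes
\begin{equation}\label{inveq}
\partial I/\partial\xi+[h,I]=0 .
\end{equation}
The operator $I$ is not a constant. Suppose that it is, and write $A=\sum p^nA_n$ with $A_n$
free of $p$. For the least $n$ that occurs, the coefficient of $p^n$ in $A\cL$ is $A_nv^2$
plus terms of lower degree in $v$, so it is nonzero. As $A\cL=J-I\in\cD$, this $n$ is
nonnegative. Thus $A\in\cD$ and $J$ is trivial, a contradiction.

We write all powers of $p$ to the left and work with symbols, whose product is
$A\circ B=\sum_r\frac{(-1)^r}{r!}\partial_v^rA\,\partial_p^rB$. Give $p$ \emph{weight} one
and $v$ weight two. With $t=-3v/p^2$ we have a finite sum $I=\sum_np^nI_n(\xi,t)$, where each
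$I_n$ is polynomial in $t$. The part of (\ref{inveq}) of weight $n$ is
\begin{equation}\label{rec}
D_nI_n=3c\,\partial_tI_{n+2}-3g\,\partial_tI_{n+4}+Q_n,\qquad
D_n=\partial_\xi-t^2\partial_t+\tfrac23nt .
\end{equation}
The quantum correction $Q_n$ comes from the terms $r\ge2$ of the product. It is linear in
$I_{n+3},I_{n+6},\dots$ and $gI_{n+7},gI_{n+10},\dots$ and their $t$-derivatives.

Put $\nu=2n/3$. From $D_n(bt^r)=b't^r+(\nu-r)bt^{r+1}$, working downward from the highest
power of $t$, we get two facts.
\begin{itemize}
\item[(A)] If $\nu\notin\{0,1,2,\dots\}$, then $D_n$ is injective. The equation
$D_nu=\sum b_r(\xi)t^r$ is solvable exactly when $\sum b_r^{(r)}/(-\nu)_r=0$, where
$(\cdot)_r$ is the rising factorial. The coefficients of $u$ are then constant linear
combinations of the $b_r$ and their derivatives.
\item[(B)] If $\nu=m\in\{0,1,2,\dots\}$, the kernel of $D_n$ consists of the functions
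$t^m\Phi(\xi-1/t)$ with $\Phi$ a polynomial of degree at most $m$. The inhomogeneous equation
is solved by differentiations and quadratures.
\end{itemize}
If $d$ is the highest weight in $I$, it follows that
\begin{equation}
I_d=t^m\Phi(\xi-1/t),\qquad d=3m/2,\qquad \Phi\not\equiv0,
\end{equation}
with $m$ even. If $m=0$, then $I_0$ is constant and $I-I_0$ is a solution with only negative
weights, which vanishes by (A). So $m>0$. Replacing $I$ by $I^2$, we may assume that $4$
divides $m$. The transformation (\ref{inv}) preserves (\ref{inveq}) and the highest weight.
Comparing coefficients of $v^m$ shows that it replaces $\Phi$ by
$\tilde\Phi(\tilde\xi)=s^{-m}\Phi(\xi)$.

By (A) we have $I_{d-1}=0$, and for $c=0$ also $I_{d-2}=I_{d-5}=0$. The following equations
therefore have no quantum corrections:
\begin{align}
D_{d-2}I_{d-2}&=3c\,\partial_tI_d,\label{E2}\\
D_{d-4}I_{d-4}&=3c\,\partial_tI_{d-2}-3g\,\partial_tI_d,\label{E4}\\
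D_{d-8}I_{d-8}&=-3g\,\partial_tI_{d-4}\qquad\text{if }c=0.\label{E8}
\end{align}
Give $\xi$ \emph{scaling degree} $1$ and $t$ scaling degree $-1$, so that $D_n$ is
homogeneous. Put $\zeta=\xi t$ and $\Delta=\zeta(1-\zeta)$. For $\Phi=\xi^j$ and $i=m-j$, the
function $I_d$ is $U_j=\xi^{-i}\zeta^i(\zeta-1)^j$, and
\begin{equation}\label{hom}
\partial_tU_j=\xi U_j\frac{i-m\zeta}{\Delta},\qquad
D_{d-n}\big[\xi^xU_jF(\zeta)\big]
=\xi^{x-1}U_j\Big[\Delta F'+\big(x-\tfrac{2n}3\zeta\big)F\Big].
\end{equation}

\begin{lemma}\label{rat}
Let $\delta\in\{1,2\}$, $y\notin\mathbb Z$ and $b_1\ne0$. Let $F$ be a rational function,
with no finite poles other than $0$ and $1$, such that
\[
\Delta F'+(x-y\zeta)F=(b_0-b_1\zeta)\Delta^{-\delta}.
\]
Then $F$ has a pole of order $x>\delta$ at $0$, or it has a pole of order $y-x>\delta$ at
$1$, or
\begin{equation}\label{ratio}
b_0/b_1=(x-\delta)/(y-2\delta).
\end{equation}
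Conversely, if (\ref{ratio}) holds, $F=b_1\Delta^{-\delta}/(y-2\delta)$ is a solution.
\end{lemma}

\begin{proof}
A pole of order greater than $\delta$ must cancel on the left. This forces its order to be
$x$ at $0$ and $y-x$ at $1$. If there is no such pole, $\Delta^\delta F$ is a polynomial.
Since $y\notin\mathbb Z$, nothing cancels at infinity, so this polynomial is constant.
Substitution gives the rest.
\end{proof}

\subsection{The Einstein term and the curvature}

Expand $\Phi$ in monomials and insert (\ref{cg}) into (\ref{E2}). The terms
$\xi^{-2/3}\partial_tU_j$ and $\xi^{-4/3}\partial_tU_j$ all have different scaling degrees.
By (A), each one that occurs has its own homogeneous preimage under $D_{d-2}$. Apply
(\ref{hom}) and Lemma \ref{rat} with $\delta=1$ and $y=\frac43$.

For the term proportional to $\kappa$ we have $x=\frac43$, and (\ref{ratio}) gives
$i/m=-\frac12$. This is impossible, so $\kappa=0$. For the term proportional to $k$ we have
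$x=\frac23$ and $i/m=\frac12$. So $k\ne0$ forces $\Phi\propto\xi^{m/2}$.

\subsection{A linear equation for the density}

The first term on the right of (\ref{E4}) lies in the range of $D_{d-4}$. For $k=0$ it
vanishes. For $k\neq0$, the operator $C^{m/2}$ is a symmetry of the model with the same $c$
and with $g=0$. After normalization it has the same $I_d$, hence the same $I_{d-2}$, and its
own equation (\ref{E4}) proves the claim.

Thus $g\,\partial_tI_d$ lies in that range. By (A), this is an equation
\begin{equation}\label{Bm}
\cB^m_\Phi g:=\sum_{r=0}^{m-1}B_r\,\Phi^{(r)}g^{(m-1-r)}=0,\qquad B_0=1,
\end{equation}
with constants $B_r$ that depend only on $m$. All its singular points are regular, and $g$
continues analytically along any path that avoids the roots of $\Phi$.

Write $\cB^m_{\xi^j}\xi^\sigma=\chi_j(\sigma)\xi^{j+\sigma-m+1}$, where $\chi_j$ is monic of
degree $m-1$. By (\ref{hom}), $\chi_j(\sigma)=0$ exactly when
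\[
\Delta F'+(\sigma+2-\tfrac83\zeta)F=(i-m\zeta)/\Delta
\]
has a solution for which $\zeta^i(\zeta-1)^jF$ is a polynomial. The roots of $\chi_j$ are
\begin{equation}\label{roots}
r\ \ (0\le r\le i-2),\qquad -\tfrac43-r\ \ (0\le r\le j-2),\qquad
-\tfrac13\Big(1+\frac{2j}m\Big)\ \ (\text{if }0<j<m),
\end{equation}
with $r$ an integer. For the first group, every term of (\ref{Bm}) vanishes by a count of
degrees. The second follows by the substitution $\zeta\to1-\zeta$, which exchanges $i$ with
$j$ and $\sigma$ with $-\frac43-\sigma$. The last root comes from (\ref{ratio}). These are
$m-1$ distinct numbers, so there are no others.

For $m=4$ they agree with the roots obtained from (\ref{B4}), so the two definitions of
$\cB^4_\Phi$ coincide. Moreover $\chi_{m-j}(-\frac43-\sigma)=-\chi_j(\sigma)$, which shows
that (\ref{Bm}) and (\ref{B4}) are preserved by $(\Phi,g)\to(\tilde\Phi,\tilde g)$.

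Now let $e\in\mathbb C$ be a root of $\Phi$ of multiplicity $j$. Put $\mu_e=j/m$ and
$s=\xi-e$. Near $e$, equation (\ref{Bm}) has the following basis of solutions.
\begin{itemize}
\item There are $j-1$ \emph{elementary} solutions $s^{-4/3-r}$, $0\le r\le j-2$. They are
exact, because $\chi_{j'}(-\frac43-r)=0$ for all $j'\ge j$.
\item If $j<m$, there are $i-1$ holomorphic solutions. Indeed, for $g=\sum g_ns^n$ the
coefficient of $s^n$ in (\ref{Bm}) determines $g_{n+i-1}$ from the earlier coefficients, and
$g_0,\dots,g_{i-2}$ are free.
\item If $j<m$, there is one \emph{special} solution $s^{-(1+2\mu_e)/3}(1+O(s))$. Its exponent
is not congruent to any other modulo $\mathbb Z$.
\end{itemize}

\subsection{Restrictions at the singular points}

The leading behaviour at a root is governed by the planar vector field
\[
\cX_l=(\Delta+q)\,\partial_\zeta+(l-\tfrac83\zeta)\,q\,\partial_q .
\]

\begin{lemma}\label{darboux}
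Let $l\ge2$ be an integer. Suppose that a polynomial $P(\zeta,q)$ with
$P(\zeta,0)\not\equiv0$ satisfies $\cX_lP=(i_*-m_*\zeta)P$ with constants $i_*,m_*$. Then
$i_*$ and $m_*$ are nonnegative integers and $4i_*\ge lm_*$.
\end{lemma}

\begin{proof}
Each irreducible factor of $P$ divides its own derivative along $\cX_l$. If $\zeta$ and $q$
are given degrees one and two, $\cX_l$ raises the degree by at most one. So each quotient, or
cofactor, is affine in $\zeta$. Cofactors add under multiplication, so we may assume that $P$
is irreducible.

On $q=0$ the equation gives $P_0:=P(\zeta,0)\propto\zeta^{i_*}(\zeta-1)^{m_*-i_*}$. Hence
$0\le i_*\le m_*$ are integers, and we may assume $m_*>0$. Writing $P=P_0(1+qF+\cdots)$ we get
\[
\Delta F'+(l-\tfrac83\zeta)F=-(i_*-m_*\zeta)/\Delta .
\]
Here (\ref{ratio}) would give $i_*/m_*=\frac32(l-1)>1$, and $\frac83-l$ is not an integer. By
Lemma \ref{rat}, $F$ has a pole of order $l$ at $0$. As $P_0F$ is a polynomial, $i_*\ge l$.

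We use the following classical fact \cite{Seid}. Suppose a planar holomorphic vector field has
a zero with nonzero eigenvalues $\eta_1,\eta_2$ whose ratio is not a positive rational number.
Then exactly two invariant curve germs pass through the zero, and they are smooth and tangent
to the eigendirections. Since $P$ is irreducible, it vanishes at most simply on each of them.
Its cofactor at the zero is therefore $0$, $\eta_1$, $\eta_2$ or $\eta_1+\eta_2$.

At the zero $\zeta=3l/8$, $q=-\Delta$ of $\cX_l$, the linearization has trace $1-3l/4$ and
determinant $l(3l/8-1)$, and the cofactor equals $i_*-3lm_*/8$.

For $l=2$ the eigenvalues are $\frac12$ and $-1$. So $i_*-3m_*/4\ge-1$, and
$3m_*\le4i_*+4\le6i_*$, as required.

For $l\ge4$ the discriminant $1+\frac52l-\frac{15}{16}l^2$ is negative. The cofactor is real,
so it is zero or the trace. In both cases $\frac38l(m_*-2)\le i_*-1$. Together with
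$m_*\ge i_*\ge l\ge4$ this gives $m_*=i_*=l=4$.

For $l=3$ we use the zero $(1,0)$, whose eigenvalues are $-1$ and $\frac13$. One invariant
curve is $q=0$, on which $P$ does not vanish identically, and the other is transversal to it.
So $m_*-i_*\le1\le i_*/3$.
\end{proof}

The substitution $\zeta\to1-\zeta$ turns $\cX_l$ into $-\cX_{8/3-l}$. For $l=\frac23-r$ with
an integer $r\ge0$, the conclusion of the lemma therefore becomes
\begin{equation}\label{dual}
4i_*\le(2-r)m_* .
\end{equation}

\begin{lemma}\label{local}
Let some analytic continuation of $g$ have leading term $\gamma(\xi-e)^\sigma$,
$\gamma\neq0$, at a root $e$ of $\Phi$.
\begin{itemize}
\item[(a)] If $\sigma=-\frac43-r$ with an integer $r\ge0$, then $r\le4\mu_e-2$.
\item[(b)] If $k=0$, $\mu_e<1$ and $\sigma=-(1+2\mu_e)/3$, then
$\mu_e\in\{\frac14,\frac12,\frac34\}$.
\end{itemize}
\end{lemma}

\begin{proof}
We may take $e=0$. For $k\ne0$ it is the only root, and for $k=0$ the system (\ref{rec}) keeps
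its form under translations. By (A) and (B), the $I_n$ continue analytically together with
$g$. Near $0$ their coefficients are finite sums of convergent power series multiplied by
rational powers of $\xi$ and powers of $\log\xi$. Put $l=\sigma+2$, $j=m\mu_e$ and $i=m-j$.

(a) Assign the \emph{orders} $1$, $0$, $-1$ and $l/4$ to $\xi$, $\log\xi$, $t$ and $p$. Then
$\zeta$ and $q=3\gamma\xi^lp^{-4}$ have order zero. Multiply (\ref{inveq}) by $\xi$. The
operators $\xi D_n$ preserve the order. So does the contribution $q\,\partial_\zeta$ of the
leading term of $g$.

All other terms raise the order. This is clear for the rest of $g$. The curvature term raises
it by $\frac23-\frac l2$, and each further pair $\partial_v\partial_p$ in the product of
symbols raises it by $1-\frac34l$. Both numbers are positive because $l=\frac23-r$.

Take the part of $I$ of lowest order $o$, and in it the coefficient of the highest power of
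$\log\xi$. Let $3m_*/2\le d$ be its highest weight, and keep only the weights congruent to
this one modulo $4$. The result is annihilated by the order preserving part of the equation.
It has the form $\xi^{-i_*}p^{3m_*/2}P(\zeta,q)$, where $P$ is a polynomial with
$P(\zeta,0)\not\equiv0$ and $\cX_lP=(i_*-m_*\zeta)P$. By (\ref{dual}),
\[
o=-i_*+\tfrac38lm_*\ \ge\ -\tfrac18(2+r)m_*\ \ge\ -\tfrac18(2+r)m .
\]
On the other hand $I$ contains a nonzero multiple of $p^dU_j$, so $o\le-i+\frac38lm$. Hence
$4i\le(2-r)m$, which is the claim.

(b) By (A), $I_{d-4}$ and $I_{d-8}$ are differential polynomials in $\Phi$ and $g$. Taking the
lowest possible scaling degree in (\ref{E4}) and (\ref{E8}) shows that these equations are
solvable for $\Phi=\xi^j$ and $g=\gamma\xi^\sigma$. Write the solutions as
\[
I_{d-4}=3\gamma\xi^lU_jF_1,\qquad I_{d-8}=9\gamma^2\xi^{2l}U_j\big(F_2+\tfrac12F_1^2\big).
\]
Then (\ref{hom}) gives $F_1=-3m/(2\Delta)$ and
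\[
\Delta F_2'+(2l-\tfrac{16}3\zeta)F_2=-F_1'=-\tfrac32m(1-2\zeta)\Delta^{-2}.
\]
Apply Lemma \ref{rat} with $\delta=2$. Both $x=(10-4\mu_e)/3$ and $y-x=(6+4\mu_e)/3$ lie in
$(2,\frac{10}3)$. The three alternatives are thus $x=3$, $y-x=3$ and $x=\frac83$. They give
$\mu_e=\frac14$, $\frac34$ and $\frac12$.
\end{proof}

\subsection{Reduction to a quartic}

Let first $k\ne0$. Then $\Phi\propto\xi^{m/2}$ and (\ref{Bm}) is an Euler equation. By
(\ref{roots}), $g$ is a combination of $\xi^{-2/3}$ and of powers $\xi^r$ and $\xi^{-4/3-r}$
with integers $r\ge0$. Since $\mu_0=\frac12$, Lemma \ref{local}(a) leaves only $r=0$ in the
last group. After the inversion (\ref{inv}) with $e=0$, it does the same for the powers
$\xi^r$. This proves (ii).

Now let $k=0$. An inversion about a point $e<0$ that is not a root makes $\deg\Phi=m$. Then
$\sum\mu_e=1$, where the sum runs over the $N$ distinct roots. Choose a quartic $\Phi_4$
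divisible by $\prod_e(\xi-e)^{\lfloor4\mu_e\rfloor}$. We show that $\cB^4_{\Phi_4}g=0$ near
every point that is not a root. By continuity this proves (i).

Let $\cS$ be the solution space of (\ref{Bm}) near such a point, and let $\cE$ be the span of
the elementary solutions of all roots. It is invariant under monodromy and has dimension
$m-N$. If $g\in\cE$, Lemma \ref{local}(a) shows that $g$ contains only elementary solutions of
$\cB^4_{\Phi_4}$, and we are done. So assume $g\notin\cE$. Then $N\ge2$ and every $\mu_e<1$.

\emph{The monodromy acts irreducibly on $\cS/\cE$.} This space has dimension $N-1$. By the
local bases, a loop around $e$ acts on it by an operator $T_e$ such that $T_e-1$ has rank one
and $\det T_e=\exp[-2\pi{\rm i}(1+2\mu_e)/3]$. A suitable product of all the $T_e$ is the
monodromy along a large circle. The exponents at infinity are the roots of $\chi_m$, so this
product has the single eigenvalue $\exp(-2\pi{\rm i}/3)$.

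Let $\mathcal W$ be an invariant subspace of dimension $n\ge1$, and let $\Sigma$ be the set of
roots for which $T_e$ is not the identity on $\mathcal W$. For $e\in\Sigma$ the image of
$T_e-1$ lies in $\mathcal W$, so $T_e$ is the identity on the quotient by $\mathcal W$. The
product fixes no nonzero vector in $\mathcal W$ or in that quotient. Hence $|\Sigma|\ge n$ and
$N-|\Sigma|\ge N-1-n$, that is, $|\Sigma|-n\in\{0,1\}$. Taking determinants on $\mathcal W$
gives
\[
|\Sigma|-n+2\sum_{e\in\Sigma}\mu_e\in3\mathbb Z .
\]
This number lies in $(0,3]$, so it equals $3$. Then $\Sigma$ contains all roots and $n=N-1$,
which proves irreducibility.

It follows that the continuations of $g$ span $\cS/\cE$. At each root, some continuation
therefore contains the special solution. Its leading term is of one of the two kinds in Lemma
\ref{local}, so $\mu_e=\frac14$ or $\mu_e\ge\frac12$. As $\sum\mu_e=1$, every $\mu_e$ is a
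multiple of $\frac14$. Thus $\Phi\propto\Phi_4^{m/4}$.

It remains to lower the order of the equation. Consider the Euler integral of
Jordan-Pochhammer type \cite{Ince}
\begin{equation}\label{Euler}
G(\xi)=\int_\Gamma\Phi(z)^{-2/(3m)}(\xi-z)^{-4/3}\,dz ,
\end{equation}
where $\Gamma$ starts at a root $e$, encircles $\xi$ and returns to $e$. By (\ref{roots}),
$\chi_j(-\frac43)=0$ for $j\ge2$ and $\chi_0(-\frac43)=m\chi_1(-\frac43)$. Expanding
$\Phi(\xi)$ about $z$ then gives
\[
\Phi(z)^{-2/(3m)}\,\cB^m_\Phi(\xi-z)^{-4/3}
=\text{const}\cdot\partial_z\big[\Phi(z)^{1-2/(3m)}(\xi-z)^{2/3-m}\big].
\]
The bracket vanishes at $z=e$, so $\cB^m_\Phi G=0$. Since
$\Phi^{-2/(3m)}\propto\Phi_4^{-1/6}$, the same computation gives $\cB^4_{\Phi_4}G=0$. Near $e$
the function $G$ behaves as $(\xi-e)^{-(1+2\mu_e)/3}$ times a nonzero multiple of the beta
function $B(1-\frac23\mu_e,-\frac13)\neq0$. So $G\notin\cE$.

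The common solutions of the two equations form an invariant subspace of $\cS$ that is not
contained in $\cE$. By irreducibility, $g=\hat g+g_\cE$ with a common solution $\hat g$ and
$g_\cE\in\cE$. At each root, the powers $(\xi-e)^{-4/3-r}$ that occur in $g$ have
$r\le4\mu_e-2$ by Lemma \ref{local}(a). The same holds for $\hat g$ by the local basis with
$m=4$, and hence for $g_\cE$. So $g_\cE$ is a combination of elementary solutions of
$\cB^4_{\Phi_4}$, and $\cB^4_{\Phi_4}g=0$. The theorem is proved.

\section{Quantum solutions for linear equations of state}

Suppose now that $\rho_1$ in (\ref{rho}) is a finite sum, possibly empty, of linear fluids. A
fluid of index $\alpha$ contributes the power $\xi^\sigma$, $\sigma=-\alpha-\frac13$, to $g$.
For $m=4$ the roots (\ref{roots}) are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c}
$\Phi$ & $\sigma$ & $\alpha$\\ \hline
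$1$ & $0,\ 1,\ 2$ & $-\frac13,\ -\frac43,\ -\frac73$\\
$\xi$ & $-\frac12,\ 0,\ 1$ & $\frac16,\ -\frac13,\ -\frac43$\\
$\xi^2$ & $-\frac43,\ -\frac23,\ 0$ & $1,\ \frac13,\ -\frac13$\\
$\xi^3$ & $-\frac73,\ -\frac43,\ -\frac56$ & $2,\ 1,\ \frac12$\\
$\xi^4$ & $-\frac{10}3,\ -\frac73,\ -\frac43$ & $3,\ 2,\ 1$
\end{tabular}
\end{center}
The SWD equation is $H\psi=E\psi$ with $H=-(2\lambda)^{-1}a^{3\alpha-1}\cM|_{E=0}$. We call
the model \emph{integrable} if, on some open rectangle of the $(a,w)$ plane, $H$ commutes with
a differential operator that has smooth coefficients and is not a polynomial in $H$.

\begin{corollary}
The model is integrable if and only if $\kappa=0$ and the indices of all its fluids, including
the clock, lie in one row of the table. For $k\ne0$ this must be the row $\Phi=\xi^2$. In
particular, the flat $R^2$ model with one fluid is integrable exactly for
\[
\alpha\in\{-\tfrac73,\ -\tfrac43,\ -\tfrac13,\ \tfrac16,\ \tfrac13,\ \tfrac12,\ 1,\ 2,\ 3\}.
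\]
\end{corollary}

\begin{proof}
A change of variable $a\to u$ gives $H=\partial_u\partial_w+V$ with $V$ polynomial in $w$. Let
$J=\sum J_{r,n}\partial_u^r\partial_w^n$ commute with $H$. The coefficient of
$\partial_u^{r+1}\partial_w^n$ in $[H,J]$ expresses $\partial_wJ_{r,n}$ through
$\partial_uJ_{r+1,n-1}$, derivatives of $V$, and coefficients of $J$ of total order greater
than $r+n$. By induction, downward in $r+n$ and upward in $n$, every $J_{r,n}$ is polynomial
in $w$. So $J$ is a symmetry for every $E$.

Choose $E$ so that the clock fluid has a nonzero coefficient in $\rho$. If $J$ is trivial,
then $J=\text{const}+J_1(H-E)$, where $J_1$ commutes with $H$ and has lower order. Unless $J$
is a polynomial in $H$, repeating this step leads to a nontrivial symmetry, and the theorem
applies. This gives $\kappa=0$ and settles the case $k\neq0$.

For $k=0$, let $j_-\le j_+$ be the lowest and highest exponents in $\Phi$. If $j_-=j_+$, all
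exponents of $g$ lie in that row. Otherwise, consider the exponents of $g$ in one class modulo
$\mathbb Z$. The least is a root of $\chi_{j_-}$ and the greatest is a root of $\chi_{j_+}$.
By the table, either they lie in $\{0,1,2\}$ and $j_+\le2$, or they lie in
$\{-\frac{10}3,-\frac73,-\frac43\}$ and $j_-\ge2$. These cases exclude each other, so again
one row contains all exponents.

Conversely, for each row section 3 gives a nontrivial symmetry $J^{(0)}+EJ^{(1)}$ that is
linear in $E$. As in coupling constant metamorphosis \cite{CCM}, put $J=J^{(0)}+J^{(1)}H$.
Then $[H,J]$ is right divisible by $H-E$ for every $E$, hence by any product of distinct such
factors, and so it vanishes. Since $J$ is a nontrivial symmetry, it is not a polynomial in
$H$.
\end{proof}

We now give wavefunctions for the nine fluids. We take $\kappa=0$, $\beta>0$ and nonnegative
densities, and write $\varepsilon=2\lambda E>0$.

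\subsection{Stiff matter, radiation and strings: $\alpha=1,\frac13,-\frac13$}

Here $k$ is arbitrary and the three fluids may be present together, with the notation of
(\ref{Jk}). For $g_+>0$, let $X>0>Y$ be the roots of $Z^2-awZ-g_+a^2$. Then
$(X-Y)\partial_a\partial_w=(X\partial_X)^2-(Y\partial_Y)^2$, and
\begin{equation}
(X-Y)\cM=\mathcal A_X-\mathcal A_Y,\qquad
\mathcal A_Z=\tfrac13(Z\partial_Z)^2+Z^3+KZ^2+g_0Z+\frac{g_+g_-}{Z}.
\end{equation}
So $\psi=F_1(X)F_2(Y)$ is a solution whenever both factors satisfy
$\mathcal AF=\frac13\nu^2F$. If $g_+g_-=0$, this equation has the solution
\begin{equation}\label{series}
F_\nu=Z^\nu\sum_{n\ge0}f_nZ^n,\qquad
n(n+2\nu)f_n=-3(g_0f_{n-1}+Kf_{n-2}+f_{n-3}),
\end{equation}
where $f_0=1$, $f_n=0$ for $n<0$, and $2\nu$ is not a negative integer. The series converges
for all $Z$, since $Z=0$ is the only finite singular point.

For $g_+=0$ the separating variables are $aw$ and $w/a$, which are those of \cite{V}. With
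stiff matter present, the solutions are $F_\nu(aw)$ times a modified Bessel function of order
$2\nu$ and argument $\sqrt{12g_-w/a}$. For pure radiation they are
$F_\nu(aw)(w/a)^{\pm\nu}$, and no approximation is needed.

\subsection{The fluids $\alpha=\frac16,-\frac43,-\frac73$}

From now on $k=0$, so that $v=w$. For the first two fluids the SWD equation has the form
$\partial_u\partial_v\psi+[u\,b_1(v)+b_0(v)]\psi=0$, with
\[
(u,b_1,b_0)=(\sqrt\xi,\ 2v^2,\ 2\varepsilon)\ \text{ for }\alpha=\tfrac16,\qquad
(u,b_1,b_0)=(\xi,\ \varepsilon,\ v^2)\ \text{ for }\alpha=-\tfrac43 .
\]
For real $v_0\neq0$, put $\psi=0$ for $v<v_0$ and
\begin{equation}\label{cos}
\psi=\frac{\cos\Theta}{\omega},\qquad
\Theta=u\,\omega+\int_{v_0}^v\frac{b_0}{\omega}\,dv,\qquad
\omega^2=2\int_{v_0}^vb_1\,dv
\end{equation}
for $v>v_0$. Thus $\omega^2=\frac43(v^3-v_0^3)$ in the first case and
$\omega^2=2\varepsilon(v-v_0)$ in the second. We have $\partial_u\psi=-\sin\Theta$ and
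$\partial_v\Theta=(ub_1+b_0)/\omega$, which verifies the equation for $v>v_0$. At $v_0$ the
singularity of $\psi$ is integrable and $\sin\Theta$ vanishes. So the equation also holds
across $v=v_0$ in the sense of distributions.

For $\alpha=-\frac73$ put $z_\pm=(4/\varepsilon)^{1/8}(v\pm\sqrt\varepsilon\,\xi)$. Then $\cL$
is proportional to $\partial_{z_+}^2-\partial_{z_-}^2+\frac14(z_+^2+z_-^2)$, and we obtain
\begin{equation}\label{pc}
\psi=\exp(-z_-^2/4)\,{\rm He}_n(z_-)\,W(-n-\tfrac12,\pm z_+),\qquad n=0,1,2,\dots
\end{equation}
Here ${\rm He}_n$ is a Hermite polynomial and $W(b,z)$ is the parabolic cylinder function
satisfying $W''+(\frac14z^2-b)W=0$.

\subsection{The dual fluids $\alpha=\frac12,2,3$}

For $e=0$ the change of generators (\ref{inv}) is implemented by
\begin{align}
\psi(\xi,v)&=\exp\Big(\frac{p^3}{9\xi}\Big)\Big[\tilde\psi\big(1/\xi,-\xi^{2/3}v\big)\Big]
\nonumber\\
&=\int_{-\infty}^\infty{\rm Ai}(x)\,
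\tilde\psi\big(1/\xi,\,-\xi^{2/3}v-(\xi/3)^{1/3}x\big)\,dx .\label{Airy}
\end{align}
Indeed, conjugation by the exponential sends $v$ to $v+p^2/(3\xi)$ and $\partial_\xi$ to
$\partial_\xi+p^3/(9\xi^2)$, and together with the substitution this gives (\ref{inv}). The
exponential is a Fourier multiplier with a real cubic phase, so it is invertible on tempered
distributions in $v$. We understand (\ref{Airy}) in that sense.

The functions (\ref{cos}) and (\ref{pc}) and their $\xi$-derivatives are tempered in $v$. By
(\ref{cov}), formula (\ref{Airy}) turns the solutions for $\alpha=\frac16,-\frac43,-\frac73$
into nonzero solutions for $\alpha=\frac12,2,3$, respectively, with the same $E$. For
$\alpha=\frac12$ and $\alpha=3$ the integral converges absolutely.

\section{Comparison with the $f(R)=R$ model}

In Einstein gravity the scale factor is the only gravitational variable. The stationary SWD
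equation is then an ordinary differential equation for every $\rho(a)$, and flat models with a
linear fluid are solved in \cite{AFLM}. The pure $R^2$ model is much more selective. By the
corollary, no finite mixture of linear fluids that contains dust or a cosmological constant is
integrable. Its integrable sources are nevertheless not confined to such mixtures. Equation
(\ref{B4}) has four parameters in $\Phi$ and three constants of integration, and for a quartic
with simple roots its solutions are spanned by the integrals (\ref{Euler}) and their
continuations.

When both terms are present, as in the Starobinsky model, there is no nontrivial symmetry in
$\cD$. The obstruction occurs in (\ref{E2}), before the matter enters, so no choice of
$\rho(a)$ or $k$ removes it. It persists for arbitrarily small $\beta$, because the limit
$\beta\to0$ changes the number of degrees of freedom. This does not conflict with the
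Painlev\'e series solutions of \cite{Pal}, which rest on a different notion of integrability.

\section{Conclusions}

We have determined all quadratic FRW models with barotropic matter whose Wheeler-DeWitt
operator has a nontrivial symmetry with coefficients polynomial in $R$. They all belong to the
pure $R^2$ theory. The flat ones are given by (\ref{B4}), and the curved ones contain only
stiff matter, radiation and a string gas. Whenever such a symmetry exists, there is one of
order at most six. For a single Schutz fluid, the two cases of \cite{V} belong to a complete
list of nine, and each of the nine has exact wavefunctions.

Three questions lie outside these results. We have not classified symmetries that exist at only
one value of $E$ and are not polynomial in $R$. For a general quartic we have constructed the
symmetry operator, but not its eigenfunctions. Finally, the results concern differential
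operators, and we have not chosen the boundary conditions that a unitary evolution in $T$
requires.

\end{document}
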